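\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathcal R}
\newcommand{\so}{\mathfrak s}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\smd}{\underline{mod}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\car}{char}

\title[Stable equivalences of tame symmetric algebras]{Arbitrary stable equivalences of algebras of dihedral, semi-dihedral and quaternion type}
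\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 16G60, 16D90, 18G65}
\keywords{stable equivalence; stable equivalence of Morita type; algebras of dihedral, semi-dihedral and quaternion type; socle deformation}

\begin{document}

\begin{abstract}
We prove that an indecomposable symmetric algebra which is stably equivalent to an algebra of dihedral, semi-dihedral or quaternion type is stably equivalent of Morita type to it. One family of quaternion type in characteristic $2$, which contains no block, is left aside. The equivalence is only assumed to be linear. As a consequence, the stable equivalence classes of algebras of dihedral type are their derived equivalence classes.
\end{abstract}

\maketitle

\section*{Introduction}

The algebras of dihedral, semi-dihedral and quaternion type were introduced by Erdmann \cite{E} in her study of tame blocks, and Holm \cite{H} reduced her lists to a few families by means of derived equivalences. Derived equivalent symmetric algebras are stably equivalent of Morita type \cite{KV,Ri}, and much of the classification for this coarser relation is due to Zhou and Zimmermann \cite{ZZ,Z}. Using the first Hochschild cohomology group, Taillefer \cite{T} finished it for dihedral type and separated further algebras of the other two types; see also \cite{BR}.

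These results rely on centres, K\"ulshammer ideals and Hochschild cohomology, whose invariance comes from the bimodules that induce the equivalence. They do not apply to an arbitrary \emph{stable equivalence}, that is, to a $K$-linear equivalence of stable module categories. The closest results that we know for such equivalences concern special biserial algebras. Following work of Antipov and Zvonareva \cite{AZ}, Chen, Li, Liu and Xing \cite{CLLX} recently proved that Brauer graph algebras are closed under stable equivalence among symmetric algebras. This applies to the undeformed algebras of dihedral type, but not to the other two types.

We show that the words ``of Morita type'' can be removed from the classification problem (Theorem \ref{thm:main}). This holds for all tame blocks, for all the local algebras, and for all the algebras if $\car(K)\neq2$. It does not quite hold for the whole list as far as we can prove: in characteristic $2$ we cannot recover one scalar of the algebras $Q(2\B)_1^{1,s}(a,c)$ with $s$ odd.

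The algebras and the results are presented in Section \ref{sec:questions}. In Section \ref{sec:general} we reduce to equivalences that preserve the simple modules, and we recover all the relations except for the scalars that deform the socle. We draw there on the reconstruction of graded algebras by Rickard and Rouquier \cite{RR}, and on a strictly positive dg model of the kind used by Fushimi \cite{F} to realise simple-minded systems \cite{KL}. The remaining scalars are recovered in Sections \ref{sec:dihedral}, \ref{sec:sd} and \ref{sec:q}. For a loop whose square is in the socle we use the action of the syzygy on a family of modules, which also appears in \cite{AZ,CLLX}. For the other loops we use linear relations between extensions of string modules; this is the main step (Proposition \ref{prop:c}).

The field $K$ is algebraically closed. Algebras and modules are finite-dimensional, modules are right modules, and paths are read from left to right.

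\section{The algebras and the main result}\label{sec:questions}

\subsection{The families of algebras}

Every algebra of one of the three types is derived equivalent to an algebra in Holm's list, which we take from \cite[Section 2]{ZZ}. We group its members as follows.

The quiver $1\A$ has two loops $x,y$. For $k\geq2$, consider the relations
\begin{equation}\label{eq:local}
\begin{gathered}
x^2=a(yx)^{k-1}y+c(xy)^k,\qquad y^2=b(xy)^{k-1}x+d(xy)^k,\\
(xy)^k=(yx)^k,\qquad (xy)^kx=(xy)^ky=0.
\end{gathered}
\end{equation}
The values $(a,b)=(0,0),(1,0),(1,1)$ give the families $D(1\A)$, $SD(1\A)$, $Q(1\A)$.

The quiver $2\B$ has a loop $x$ at $1$, a loop $\eta$ at $2$, and arrows $\beta\colon1\to2$ and $\gamma\colon2\to1$. For $k,s\geq1$, consider the relations
\begin{equation}\label{eq:two}
\begin{gathered}
x^2=a(\beta\gamma x)^{k-1}\beta\gamma+c(x\beta\gamma)^k,\qquad \gamma\beta=b\eta^{s-1},\\
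\beta\eta=b(x\beta\gamma)^{k-1}x\beta,\qquad \eta\gamma=b(\gamma x\beta)^{k-1}\gamma x,\\
(x\beta\gamma)^k=(\beta\gamma x)^k,\quad \eta^s=(\gamma x\beta)^k,\quad x^2\beta=\gamma x^2=\beta\eta^2=\eta^2\gamma=0.
\end{gathered}
\end{equation}
We obtain
\begin{itemize}
\item $D(2\B)^{k,s}(c)$ for $(a,b)=(0,0)$;
\item $SD(2\B)_1^{k,s}(c)$ for $(a,b)=(1,0)$ and $(k,s)\neq(1,1)$;
\item $SD(2\B)_2^{k,s}(c)$ for $(a,b)=(0,1)$, $s\geq2$ and $k+s\geq4$;
\item $Q(2\B)_1^{k,s}(a,c)$ for $a\neq0$, $b=1$ and $s\geq3$, with $a\neq1$ if $k+s=4$.
\end{itemize}
In the first three families $c\in\{0,1\}$. In the last one we may and shall take $a=1$ if $k+s>4$, by rescaling the arrows \cite{Z}.

The list also contains some commutative local algebras of dihedral type, namely $K[X,Y]/(XY,X^m-Y^n)$ with $m+n>4$ and at most two graded algebras of dimension $4$. Its members with three simple modules are the Brauer graph algebras $D(3\K)$ and $D(3\R)$ of a triangle and of a star with three edges, and the algebras $SD(3\K)$, $Q(3\K)$ and $Q(3\A)_1^{2,2}(d)$.

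The next lemma (cf.\ \cite{H}) allows us to assume that $k\geq2$ in the family $SD(2\B)_1$ when $\car(K)=2$.

\begin{lem}\label{lem:swap}
If $\car(K)=2$, then $SD(2\B)_1^{1,s}(c)$ and $SD(2\B)_1^{s,1}(c)$ are derived equivalent.
\end{lem}

\begin{proof}
Over the first algebra, let $T_1$ be the complex $P_1\to P_2^2$ given by $\binom{\gamma}{\gamma x}$. This map is a minimal left approximation, so $T_1\oplus P_2$ is a tilting complex. Its endomorphism algebra has dimension $9s+1$ and is generated by $x'=(x,E_{12})\colon T_1\to T_1$, $\beta'=\binom01\colon P_2\to T_1$ and $\gamma'=(\eta,0)\colon T_1\to P_2$. We have $\gamma'\beta'=0$ and $\gamma'x'\beta'=\eta$. The homotopy $(x\beta,\beta)$ gives $(x'\beta'\gamma')^s=(\beta'\gamma'x')^s$, and the homotopy $(\beta,c\beta)$ gives $x'^2=(\beta'\gamma'x')^{s-1}\beta'\gamma'+c(\beta'\gamma'x')^s$.
\end{proof}

For the algebras \eqref{eq:local}, \eqref{eq:two}, $D(3\K)$ and $D(3\R)$ we use the notation of \cite{ES}. Each arrow $\alpha$ has the same source as one other arrow $\bar\alpha$. Let $f$ be the permutation $(x)(y)$ for $1\A$ and $(x)(\beta\,\eta\,\gamma)$ for $2\B$; for the Brauer graph algebras it is defined by $\alpha f(\alpha)=0$. Set $g(\alpha)=\overline{f(\alpha)}$, and call
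\[\alpha^{(j)}=\alpha\, g(\alpha)\cdots g^{j-1}(\alpha)\]
a \emph{$g$-path}. One of these, $B_\alpha=\alpha^{(\ell_\alpha)}$, is a non-zero element of the socle. Put $A_\alpha=\alpha^{(\ell_\alpha-1)}$. The relations then read
\[\alpha f(\alpha)\equiv q_\alpha A_{\bar\alpha}\quad\text{modulo the socle},\qquad q_\alpha\in\{0,a,b\}.\]
Except for $SD(2\B)_2^{k,2}(c)$, where $\eta=\gamma\beta$, we have $\ell_{\bar\alpha}\geq3$ whenever $q_\alpha\neq0$. Moreover the $\alpha^{(j)}$ with $1\leq j<\ell_\alpha$ then form a basis of $\rad/\soc$, and the $A_\alpha$ among them form a basis of $\soc^2/\soc$.

\subsection{Statement of the results}

We call an algebra \emph{exceptional} if $\car(K)=2$ and it is derived equivalent to some $Q(2\B)_1^{1,s}(a,c)$ with $s$ odd. Its Cartan determinant $4s$ is then not a power of $2$, so it is not a block.

\begin{thm}\label{thm:main}
Let $\Lambda$ be an algebra of dihedral, semi-dihedral or quaternion type, and let $\Lambda'$ be an indecomposable symmetric algebra that is stably equivalent to $\Lambda$.
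\begin{enumerate}
\item If $\Lambda$ is not exceptional, then $\Lambda$ and $\Lambda'$ are stably equivalent of Morita type.
\item If $\Lambda$ is exceptional and derived equivalent to $Q(2\B)_1^{1,s}(a,c)$, then $\Lambda'$ is stably equivalent of Morita type to $Q(2\B)_1^{1,s}(a,c')$ for some $c'\in K$.
\end{enumerate}
\end{thm}

Stable equivalences of Morita type preserve each of the three types and, within them, the number of simple modules \cite[Proposition 2.1 and Theorem 7.1]{ZZ}. Algebras of dihedral type that are stably equivalent of Morita type are derived equivalent, by \cite[Theorem 7.1]{ZZ} and \cite[Corollary 3.3]{T}. (The claim of Pogorza\l y used in \cite{ZZ} is justified, for symmetric algebras, by \cite{AZ,CLLX}.) We therefore get the following.

\begin{cor}\label{cor:main}
Let $\Lambda$ and $\Lambda'$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item $\Lambda'$ has the same type and the same number of simple modules as $\Lambda$.
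\item If $\Lambda$ is of dihedral type, then $\Lambda'$ is derived equivalent to $\Lambda$.
\item If $\Lambda$ is a tame block, then $\Lambda'$ is stably equivalent of Morita type to $\Lambda$.
\end{enumerate}
\end{cor}

In the same way, the algebras of semi-dihedral and quaternion type that are separated in \cite[Theorems 4.1 and 4.10, Corollary 5.6]{T} are not stably equivalent at all. We do not address the cases that \cite{T} leaves open for equivalences of Morita type.

\section{General facts on stable equivalences}\label{sec:general}

Derived equivalences induce stable equivalences of Morita type, so we may assume that $\Lambda$ is one of the algebras of Section \ref{sec:questions}. Let $S_i$ be its simple modules, and fix a $K$-linear equivalence $F\colon\smd\Lambda\to\smd\Lambda'$.

\subsection{Triangles with a semisimple term}

Set $\Sigma=\Omega^{-1}$. By the Auslander--Reiten formula, $\Omega$ is a Serre functor on both stable categories. Hence there is a natural isomorphism $F\Sigma\cong\Sigma F$, which we omit from the notation. Thus $F$ acts on the groups $\Ext^j$, $j\geq1$, and it respects Yoneda products.

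In a triangle $(i,p,h)$, the morphism $p$ is a weak cokernel of $i$, and it is left minimal if and only if $h$ is a radical morphism. Minimal weak cokernels are unique up to isomorphism, and $F$ preserves them.

\begin{lem}\label{lem:triangles}
After rescaling the isomorphism $F\Sigma\cong\Sigma F$, the functor $F$ preserves every triangle that has a semisimple term. If the first term of such a triangle $(i,p,h)$ is semisimple and $h$ is radical, then $Fh$ is the only morphism that completes $(Fi,Fp)$ to a triangle.
\end{lem}

\begin{proof}
After rotating and removing contractible summands, we may consider a triangle $T\colon X\xrightarrow{i}Y\xrightarrow{p}Z\xrightarrow{h}\Sigma X$ with $X$ semisimple and $h$ radical. Then $(Fi,Fp)$ extends to a triangle. Its third morphism vanishes on $Fp$, so it equals $\psi\,Fh$ for some endomorphism $\psi$ of $\Sigma FX$.

Let $(u,v,w)\colon T\to T_1$ be a morphism between two such triangles. Complete $(Fu,Fv)$ to a morphism $(Fu,Fv,w')$ between the new triangles. Then $w'-Fw=t\,Fh$ for some $t$. The morphism $Fh_1\,t\colon\Sigma FX\to\Sigma FX_1$ is radical, hence zero. Therefore
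\begin{equation}\label{eq:twist}
\psi_1\,(\Sigma Fu)\,Fh=(\Sigma Fu)\,\psi\,Fh .
\end{equation}
For $T=T_1$ this gives the uniqueness of the third morphism.

If $X=S$ is simple and $h\neq0$, then $\psi$ is a non-zero scalar. Two such morphisms $h,h_1$ both factor through $(h,h_1)$, so by \eqref{eq:twist} this scalar depends only on $S$. Rotating the triangle of a non-split extension of two simple modules shows that their scalars agree. As $\Lambda$ is connected, we can rescale so that they all equal $1$. For general $X$, apply \eqref{eq:twist} with $w=1$ and with each morphism $u$ from $X$ to a simple module. This gives $\psi\,Fh=Fh$.
\end{proof}

\subsection{Reduction to equivalences that preserve the simple modules}

\begin{prp}\label{prop:reduce}
There are a basic indecomposable symmetric algebra $R$ and a stable equivalence of Morita type $G\colon\smd R\to\smd\Lambda'$ such that $G^{-1}F$ sends the simple $\Lambda$-modules to the simple $R$-modules.
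\end{prp}

\begin{proof}
Put $X_i=FS_i$. Let $\mathbf P$ be the direct sum of projective resolutions of the $X_i$, let $\mathcal E$ be its dg endomorphism algebra, and let $e_i\in\mathcal E^0$ be the projections. Define a dg subalgebra $\mathcal E_+$ as follows. It is zero in negative degrees and equals $\bigoplus Ke_i$ in degree $0$. In degree $1$ it is a $\bigoplus Ke_i$-bimodule complement of $d\mathcal E^0$, and in higher degrees it equals $\mathcal E$. Then $H^j(\mathcal E_+)=H^j(\mathcal E)$ for $j\geq1$.

The dg modules $T_i=e_i\mathcal E_+$ have no negative extensions, and $\Hom(T_i,T_j)=\delta_{ij}K$. By \cite{RR}, their extension closure $\mathcal H$ is the heart of a bounded $t$-structure on the triangulated category that they generate, and the $T_i$ are its simple objects. The triangle functor $-\otimes^{\mathbf L}_{\mathcal E_+}\mathbf P$ sends $T_i$ to $X_i$, so it restricts to an exact functor $G\colon\mathcal H\to\md\Lambda'$. Composing with the quotient $D^b(\md\Lambda')\to\smd\Lambda'$ of \cite{Ri} gives maps
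\[\Hom(M,N[j])\longrightarrow\sHom(GM,\Sigma^jGN)\qquad(M,N\in\mathcal H).\]
They are bijective for $j\geq0$ when $M$ and $N$ are simple. By the five lemma, they are always surjective for $j=0$ and bijective for $j\geq1$.

By Lemma \ref{lem:triangles}, every object of $\smd\Lambda'$ is an iterated extension of the $X_i$, so it is isomorphic to some $GM$. Choose $M_i$ with $GM_i\cong\Omega X_i$. The isomorphism $X_i\to\Sigma GM_i$ comes from an extension $0\to M_i\to P_i\to T_i\to0$ in $\mathcal H$, and $GP_i$ is projective. By the case $j=1$, the object $P_i$ is projective and injective in $\mathcal H$. Hence $\mathcal H\simeq\md R$ for a basic self-injective algebra $R$, and $G$ preserves projectives.

The induced triangle functor $\smd R\to\smd\Lambda'$ is dense and bijective on $\Ext^1$, so it is an equivalence. A stable equivalence of self-injective algebras that is induced by an exact functor is of Morita type \cite[Theorem 3.2]{Ri2}. The algebra $R$ has the same quiver as $\Lambda$, so it is indecomposable. It is symmetric because such equivalences between indecomposable algebras preserve symmetry \cite[Corollary 2.4]{L}.
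\end{proof}

We replace $\Lambda'$ by $R$. \emph{From now on, $\Lambda'$ is basic and $FS_i=S_i'$, where the $S_i'$ are the simple $\Lambda'$-modules.} Our goal is to show that $\Lambda'$ is isomorphic, or at least derived equivalent, to $\Lambda$.

\subsection{Radical layers}

We always take $FM$ without projective summands. The arrows $\alpha$ of $\Lambda$ determine a dual basis $\hat\alpha$ of $\bigoplus\Ext^1(S_i,S_j)$. A choice of arrows in $\Lambda'$ is \emph{admissible} if it is dual to the basis $F\hat\alpha$. We use the same names for the arrows of both algebras. Write $\gr$ for the graded object associated with the radical filtration.

\begin{lem}\label{lem:gr}
Let $M$ be a $\Lambda$-module without projective summands.
\begin{enumerate}
\item If $0\to M'\to M\to M''\to0$ is exact and $M'$ or $M''$ is semisimple, then the images of its maps and of its class are those of an exact sequence $0\to FM'\to FM\to FM''\to0$.
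\item $F$ commutes with $M\mapsto\rad M$ and $M\mapsto M/\soc M$. The resulting identification of the layers is an isomorphism $\gr M\cong\gr FM$ of representations of the quiver.
\item For $j\geq0$, the map $\alpha\mapsto\alpha$ induces an isomorphism $\gr(\Lambda/\soc^j\Lambda)\cong\gr(\Lambda'/\soc^j\Lambda')$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:triangles}, the image of the class has middle term $FM\oplus Q$ with $Q$ projective. By induction $\dim FM\leq\dim M$. The same holds for $F^{-1}$, so $Q=0$, which proves (1).

We have $\Hom(M,S_i)=\sHom(M,S_i)$ and dually, so $F$ preserves tops and socles. The action of the arrows between two consecutive layers is given by a class in $\Ext^1$ between these layers. Thus (2) follows from (1).

For $j\geq1$, apply (2) to the modules $P_i/\soc^jP_i$, starting from $P_i/\soc P_i=\Sigma S_i$. For $j=0$, apply it to $\rad P_i=\Omega S_i$, and note that the class of $0\to\rad P_i\to P_i\to S_i\to0$ is an isomorphism $S_i\to\Sigma\Omega S_i$.
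\end{proof}

In particular $\Lambda$ and $\Lambda'$ have the same Cartan matrix. They also have the same stable Auslander--Reiten quiver, and $\Lambda'$ is tame by \cite{Kr}. Hence \emph{$\Lambda'$ is of the same type as $\Lambda$.}

\subsection{The relations up to socle scalars}

\begin{prp}\label{prop:relations}
If $\Lambda$ is one of the algebras $D(3\K)$, $D(3\R)$, then $\Lambda'\cong\Lambda$. If $\Lambda$ is given by \eqref{eq:local} or \eqref{eq:two}, then $\Lambda'$ has admissible arrows that satisfy the same relations, with $c,d$ replaced by some $c',d'$, subject to two provisos:
\begin{itemize}
\item for the quiver $2\B$ with $b=0$, the loop $\eta$ may have to be rescaled;
\item for $SD(2\B)_2^{k,2}(c)$, the relations for $\beta\eta$ and $\eta\gamma$ hold with some $b'\neq0$ in place of $b$, where $\eta=\gamma\beta$.
\end{itemize}
\end{prp}

\begin{proof}
Let $J=\rad\Lambda'$, $\so=\soc\Lambda'$ and $I=\soc^2\Lambda'$, so that $JI+IJ\subseteq\so$. We exclude $SD(2\B)_2^{k,2}(c)$ until Step 5. A loop with $\ell_\alpha=1$ is not an arrow of the ordinary quiver, and we read it as $0$ in Steps 1--3. By Lemma \ref{lem:gr}, every admissible choice has the following properties.
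\begin{enumerate}
\item[(i)] For $j\geq1$, the $\alpha^{(j)}$ with $j<\ell_\alpha$ form a basis of $(J^j+\so)/(J^{j+1}+\so)$. Moreover $B_\alpha\in J^{\ell_\alpha+1}+\so$.
\item[(ii)] $\alpha f(\alpha)\in J^3+I$ and $A_\alpha\in J^{\ell_\alpha}+I$.
\end{enumerate}
By (ii), we can choose the arrows with $\ell_\alpha=2$ in $I$.

\emph{Step 1: we may assume that all the $\alpha f(\alpha)$ are in $I$.} Suppose that they are in $J^m+I$, with $m\geq3$. Then any path of length $j\geq3$ that is not a $g$-path is in $J^{m+j-2}+\so$. Write
\[\alpha f(\alpha)\equiv p_\alpha\alpha^{(m)}+r_\alpha\bar\alpha^{(m)}\pmod{J^{m+1}+I},\]
taking $p_\alpha=0$ if $f(\alpha)\in I$. Replace each $f(\alpha)$ by $f(\alpha)-p_\alpha g(\alpha)^{(m-1)}$. The change made to $\alpha$ itself only affects $r_\alpha$, so all the $p_\alpha$ now vanish.

Let $\delta=f^{-1}(\alpha)$, so that $g(\delta)=\bar\alpha$. Computing $\delta\alpha f(\alpha)$ in two ways gives
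\[r_\alpha\delta^{(m+1)}\in K\bar\delta^{(m+1)}+J^{m+2}+\so.\]
By (i), either $r_\alpha=0$ or $m\geq\ell_{\bar\alpha}-1$. In the second case $\bar\alpha^{(m)}\in J^{m+1}+I$ by (ii). Thus all the $\alpha f(\alpha)$ are in $J^{m+1}+I$, and we conclude by induction. In particular, a path that is not a $g$-path is in $\so$ if it has length $3$, and is zero if it is longer.

\emph{Step 2: the socle.} By (i), $B_\alpha$ is congruent modulo $\so$ to a combination of paths $\bar\alpha^{(j)}$ with $j>\ell_\alpha$. Multiplying on the left by $g^{-1}(\alpha)$ shows that the $g$-paths longer than the $B_\alpha$ vanish. Hence $A_\alpha\in I$. Since $\dim I/\so=\dim J/J^2$, the $A_\alpha$ form a basis of $I/\so$.

Some arrow multiplies $A_\alpha$ to a non-zero cycle in $\so$. This cycle is $B_\alpha$: for $1\A$ the other product vanishes by Step 1, and the other quivers have no multiple arrows. So $B_\alpha\neq0$.

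\emph{Step 3: the scalars $q_\alpha$.} We now have $\alpha f(\alpha)\equiv p_\alpha A_\alpha+q'_\alpha A_{\bar\alpha}$ modulo $\so$. Comparing endpoints gives $p_\alpha=0$, except for $1\A$. In that case we remove $p_x$ by replacing $x$ with $x-p_x(yx)^{k-1}$, and similarly for $y$. If $\ell_{\bar\alpha}\leq2$, or if the quiver is $3\R$, then $q'_\alpha=0=q_\alpha$.

In the other cases $f^3(\alpha)=\alpha$, so $A_{\bar\alpha}$ does not end with $f(\alpha)$. Let $X=P/(\alpha g(\alpha)\Lambda+\soc P)$, where $P$ is the projective module at the source of $\alpha$. Then $X$ has a simple submodule spanned by $m_0=A_{\bar\alpha}$. The quotient $\rad X/Km_0$ is the direct sum of a simple module $K\alpha$ and a uniserial module $L$, and $\alpha f(\alpha)=q_\alpha m_0$.

By Lemma \ref{lem:gr}, the module $FX$ has the same filtration. It has a generator $e$ with
\[eA_{\bar\alpha}=m_0,\qquad e\alpha=m_1+m_2,\qquad m_1f(\alpha)=q_\alpha m_0,\]
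where $m_1$ lifts the simple summand and $m_2$ is a combination of the $e\bar\alpha^{(j)}$ with $j\geq2$. Hence $m_2f(\alpha)=(q'_\alpha-q_\alpha)m_0$. But $m_2f(\alpha)$ is a combination of basis vectors $e\bar\alpha^{(j)}$ whose path ends with $f(\alpha)$, and $m_0$ is not one of them. So $q'_\alpha=q_\alpha$.

\emph{Step 4: the other relations.} A product $\alpha f(\alpha)$ can have a term in $\so$ only if it is a cycle. This concerns the loops fixed by $f$, and $\gamma\beta$. The term in $\gamma\beta$ is removed by adding a multiple of $A_x$ to $\beta$.

A symmetrising form takes the same value on the $B_\alpha$ in a $g$-orbit. So $B_\alpha=B_{\bar\alpha}$ if $\alpha$ and $\bar\alpha$ are in the same orbit. For $2\B$ with $b=1$, computing $\eta\gamma\beta$ in two ways gives $B_\eta=B_\gamma$. In the remaining cases we obtain these equalities by rescaling $\eta$ or, for three simple modules, one arrow in each $g$-orbit. The zero relations hold by Steps 1 and 2. Since $\dim\Lambda'=\dim\Lambda$, we have a presentation of $\Lambda'$.

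\emph{Step 5: the algebra $SD(2\B)_2^{k,2}(c)$.} The arrows are $x,\beta,\gamma$, and (i) holds with the extra basis vector $\gamma\beta$ for $j=2$. In $\Lambda$ we have $\gamma\beta\in\soc^3\Lambda$. By Lemma \ref{lem:gr}, in $\Lambda'$ we have $\gamma\beta\in\gamma J^2+\soc^3\Lambda'$, and a change of $\beta$ puts $\gamma\beta$ in $\soc^3\Lambda'$.

Steps 1--3 then apply to the single product $x^2$. Only $x$ is modified, and Step 2 is immediate because $J^{3k}\subseteq\so$. The products $\beta\gamma\beta$ and $\gamma\beta\gamma$ are in $I$, so they are multiples of $A_x$ and $A_\gamma$. The two scalars agree, as we see from $(\gamma\beta)^2$. They are non-zero because $\gamma\beta\notin\so$.
\end{proof}

\begin{cor}\label{cor:odd}
If $\car(K)\neq2$ and $\Lambda$ is given by \eqref{eq:local} or \eqref{eq:two}, then $\Lambda'\cong\Lambda$.
\end{cor}

\begin{proof}
In both algebras, replacing $x$ by $x-\frac c2A_{\bar x}$ removes the socle term of $x^2$, and similarly for $y$. The scalar $b'$ is removed by rescaling $x$.
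\end{proof}

We shall also need the following lemma, in which $\Lambda'$ is presented as in Proposition \ref{prop:relations}.

\begin{lem}\label{lem:uniserial}
Let $M$ be a uniserial $\Lambda'$-module such that $\gr M$ is the string module of $\alpha^{(j)}$, and such that $M\bar\alpha f(\bar\alpha)=0$. Then $M$ has a generator $e$ with $e\bar\alpha\in Ke\alpha^{(j)}$. We can have $e\bar\alpha=0$, unless $j\geq2$ and $\alpha^{(j)}$ is parallel to $\bar\alpha$ without ending with $\bar\alpha$.
\end{lem}

\begin{proof}
The element $e\bar\alpha$ is a combination of the $e\alpha^{(i)}$ with $i\geq2$. Consider the smallest $i$ that occurs. If $\alpha^{(i)}$ ends with $\bar\alpha$, we remove this term by subtracting a multiple of $e\alpha^{(i-1)}$ from $e$. Otherwise $\alpha^{(i)}f(\bar\alpha)=\alpha^{(i+1)}$, and $e\bar\alpha f(\bar\alpha)=0$ forces $i=j$.
\end{proof}

\section{Algebras of dihedral type}\label{sec:dihedral}

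The aim of this section is the following case of Theorem \ref{thm:main}.

\begin{thm}\label{thm:d}
If $\Lambda$ is of dihedral type, then $\Lambda'\cong\Lambda$.
\end{thm}

The next proposition also applies to algebras of semi-dihedral type.

\begin{prp}\label{prop:d}
Assume that $\car(K)=2$ and that $\Lambda$ is given by \eqref{eq:local} or \eqref{eq:two}. Let $\alpha=f(\alpha)$ be a loop such that $\alpha^2=dB_\alpha$ in $\Lambda$ and $\alpha^2=d'B_\alpha$ in $\Lambda'$. Then $d=d'$.
\end{prp}

\begin{proof}
Put $w=A_{\bar\alpha}$, so that $\alpha w=w\alpha=B_\alpha$ and $w^2=0$. Let $P$ be the projective module at the vertex of $\alpha$. For $\mu\in K$, the module $N_\mu=P/(\alpha+\mu w)\Lambda$ is uniserial of dimension $\frac12\dim P$. It has basis $e\bar\alpha^{(j)}$, $0\leq j<\ell_\alpha$, and $e\alpha=\mu ew$. Since $(\alpha+\mu w)(\alpha+(\mu+d)w)=0$, we have
\[\Omega N_\mu\cong N_{\mu+d}.\]
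The module $N_\mu$ determines $\mu$. Indeed, adding a radical element to $e$ leaves $ew$ unchanged, and adds to $e\alpha$ basis vectors whose path ends with $\alpha$, which $w$ does not. The same statements hold for the corresponding $\Lambda'$-modules $N'_\mu$, with $d'$ in place of $d$.

By Lemmas \ref{lem:gr} and \ref{lem:uniserial}, $FN_0\cong N'_t$ for some $t$. The module $N_\mu$ is an extension of $U=N_0/\soc N_0$ by a simple module. Its class is that of $N_0$ plus $\mu\,\hat\alpha\circ\pi$, where $\pi\colon U\to\tp U$ is the projection. Since $F$ is linear and preserves $\hat\alpha\circ\pi$, we get $FN_\mu\cong N'_{\mu+t}$. Therefore $N'_{d+t}\cong F\Omega N_0\cong\Omega FN_0\cong N'_{t+d'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d}]
Suppose that $\Lambda$ is commutative. The algebra $\Lambda'$ is local of dihedral type, so it is isomorphic to an algebra in the list. No other local algebra in the list has the same graded algebra as $\Lambda$, so $\Lambda'\cong\Lambda$ by Lemma \ref{lem:gr}. All the other cases follow from Propositions \ref{prop:relations} and \ref{prop:d} and Corollary \ref{cor:odd}.
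\end{proof}

\section{Algebras of semi-dihedral type}\label{sec:sd}

We shall prove the following result.

\begin{thm}\label{thm:sd}
If $\Lambda$ is of semi-dihedral type, then $\Lambda'$ is derived equivalent to $\Lambda$.
\end{thm}

The main point is the scalar $c$ when $a\neq0$. We treat it for the semi-dihedral and quaternion types together.

\begin{prp}\label{prop:c}
Assume that $\car(K)=2$ and that $\Lambda$ is given by \eqref{eq:local} or \eqref{eq:two}, with $a=1$ and $k\geq2$. Then $c'=c$.
\end{prp}

These assumptions hold in Subsections \ref{ss:strings} and \ref{ss:c}. Write $w=A_{\bar x}=\beta_1\cdots\beta_n$. Then $n=2k-1$ or $n=3k-1$, so $n\geq3$. Put $\beta=\beta_1$, $\gamma=\beta_n$ and $\eta=f(\beta)$; in the local case these three arrows all equal $y$. With $\sigma=xw=wx$, we have $x^2=w+c\sigma$ in $\Lambda$ and $x^2=w+c'\sigma$ in $\Lambda'$.

\subsection{String modules}\label{ss:strings}

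Consider the labelled quivers
\begin{align*}
\Gamma&\colon\ u_0\xleftarrow{\eta}u_1\xrightarrow{\beta_2}u_2\to\cdots\xrightarrow{\beta_n}u_n\xleftarrow{x}v_0\xrightarrow{\beta_1}v_1\to\cdots\xrightarrow{\beta_{n-1}}v_{n-1}\xleftarrow{\eta}z,\\
\Gamma'&\colon\ t'\xrightarrow{x}t\xleftarrow{\beta}u_n\xleftarrow{x}v_0\xrightarrow{\beta}v_1 .
\end{align*}
The vertex $t'$ is present only if $n=3$. If $b=0$, we delete $u_0$ and $z$, we shorten the intervals below accordingly, and we omit all the terms that involve $u_0$, $z$ or $\eta$.

The representations of these quivers give modules over $\Lambda$ and over $\Lambda'$, through functors $\pi$ and $\pi'$. For an interval of $\Gamma$ with ends $p$ and $q$, we write $[p,q]$ for the string module over either algebra; its basis is the set of vertices of the interval. The \emph{natural maps} are those that come from inclusions and projections of interval representations.

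\begin{lem}\label{lem:strings}
For each of the quivers $\Gamma$ and $\Gamma'$ there is an isomorphism $F\pi\cong\pi'$, of functors with values in $\smd\Lambda'$, that is the identity on the simple representations.
\end{lem}

\begin{proof}
We start with the projective representations. Let $M$ be the module of the projective representation at a source of the quiver. Its radical is a sum $L_1\oplus L_2$ of uniserial modules, one of which may be zero. By Lemma \ref{lem:gr}, $\rad FM=FL_1\oplus FL_2$, and the two modules $FM/FL_i$ are uniserial with the expected layers.

Their paths are $\beta_1\cdots\beta_{n-1}$, $\beta_2\cdots\beta_n$, $x\beta$, or have length at most $1$. They are shorter than the corresponding $A_\alpha$, so Lemma \ref{lem:uniserial} applies, and none of them is in its exceptional case. Hence $FM$ has a generator that the two arrows send into $FL_1$ and $FL_2$ respectively. This identifies $FM$ with the string module over $\Lambda'$, compatibly with the radical series of the $L_i$. At a sink, the two identifications differ by a scalar, which we remove by rescaling successively along the quiver. We now have an isomorphism on the projective representations and the maps between them.

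Any other indecomposable representation $Z$ ends an almost split sequence $0\to X\to Y\to Z\to0$, in which $X$ and $Y$ precede $Z$. Both functors send $Y\to Z$ to a minimal weak cokernel of the image of $X\to Y$. So the isomorphism extends inductively to $Z$. It commutes with the irreducible maps, hence with all maps.

On each simple representation the isomorphism is a scalar. Lemma \ref{lem:triangles}, applied to the representations of dimension $2$, shows that the scalars at adjacent vertices agree. We rescale them to $1$.
\end{proof}

We use the isomorphism for $\Gamma$ to identify $F[p,q]$ with $[p,q]$. Then $F$ fixes the natural maps.

A class in $\Ext^1(M,M')$ is represented by linear maps $\xi_\alpha\colon M\to M'$, the off-diagonal blocks of the arrows acting on the middle term. The coboundary of a linear map $\phi$ is $m\mapsto\phi(m)\alpha+\phi(m\alpha)$. We write $(p,\alpha,m)$ for the cochain whose only non-zero value on basis vectors is $\xi_\alpha(p)=m$. We write $\langle m,q\rangle$ for the coefficient of the basis vector $q$ in $m$. For two intervals $M$ and $M'$, put
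\[\rho(\xi)=\sum\langle\xi_\alpha(p),q\rangle,\]
where the sum is over the arrows $p\xrightarrow{\alpha}q$ of $\Gamma$ with $p\in M$ and $q\in M'$.

The coboundary of a map $p\mapsto q$ between basis vectors contributes nothing if $p\neq q$. If $p=q$, it contributes the number of arrows in the sum that meet $p$. For every pair $(M,M')$ used below, this number is $2$. So $\rho$ is a linear form on $\Ext^1(M,M')$, over either algebra. For a class $\theta$ over $\Lambda$, set
\[\lambda(\theta)=\rho(F\theta)+\rho(\theta).\]
Pulling back along a natural surjection, or pushing out along a natural injection, preserves $\rho$. So does any natural map that leaves the set of arrows in the sum unchanged. These operations therefore preserve $\lambda$.

\subsection{The scalar $c$}\label{ss:c}

Put $E=[u_1,v_1]$ and $L=[u_2,u_n]$. We shall use the following cocycles over $\Lambda$:
\begin{align*}
\epsilon_0&=(v_0,x,v_0)+(v_0,\beta,u_1+z)&&\text{in }\Ext^1([v_0],[u_1,z]),\\
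\epsilon_2&=(u_n,x,u_n)+(v_1,\beta_2,u_2)+(u_1,\eta,u_{n-1})&&\text{in }\Ext^1(E,L).
\end{align*}
The first is a cocycle because a generator $e$ with $ex=v_0$ and $e\beta=u_1+z$ satisfies $ex^2=u_n=ew$ and, if $b=1$, $e\beta\eta=v_{n-1}=eA_x$. The second comes from the projective module, as the next proof shows.

\begin{lem}\label{lem:one}
We have $c+c'=\lambda(\epsilon_0)+\lambda(\epsilon_2)$.
\end{lem}

\begin{proof}
Let $P$ be the projective module at the vertex of $x$. Identify $L$ with a submodule of $P$ by $u_j=x\beta_1\cdots\beta_j$. Identify $E$ with $\rad P/L$ by $v_0=x$, $v_1=x\beta$ and $u_j=\beta_1\cdots\beta_j$. The class $\epsilon\in\Ext^1([v_0],E)$ of $P/L$ is the image of $\epsilon_0$. The class of $\rad P$ in $\Ext^1(E,L)$ is
\[\epsilon^*=\epsilon_2+c\,(v_0,x,u_n)+d\,(u_1,y,u_n),\]
the last term being present in the local case only. The last two terms are composites of natural maps with $\hat x$ and $\hat y$, so $F$ fixes them. Thus $\lambda(\epsilon)=\lambda(\epsilon_0)$ and $\lambda(\epsilon^*)=\lambda(\epsilon_2)$. As $\rho(\epsilon)+\rho(\epsilon^*)=c$, it remains to prove that $\rho(F\epsilon)+\rho(F\epsilon^*)=c'$.

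The Yoneda product of $\epsilon$ and $\epsilon^*$ is zero, hence so is that of $F\epsilon$ and $F\epsilon^*$. So there is a $\Lambda'$-module $X=Ke\oplus E\oplus L$, in block triangular form, whose blocks next to the diagonal represent these two classes. For $m\in E$, write $\tilde m$ for the corresponding element of $X$. The functor $F$ preserves the components of the classes between simple submodules and simple quotients. Therefore $\tilde v_1\beta_2\equiv u_2$ modulo $\rad L$, and
\[ex=\tilde v_0+\tilde m_1+l_1,\qquad e\beta=\tilde u_1+\tilde m_2+l_2,\qquad m_i\in\rad E,\ l_i\in L.\]
It follows that $X$ is generated by $e$, that $\tilde m_1$ and $\tilde m_2$ are in $\rad^2X$, and that $e\sigma=\tilde v_0w=u_n\in L$. Let $\varphi$ be the coefficient of this last vector, and put $q=\beta_2\cdots\beta_n$. By the definition of $\rho$,
\[\rho(F\epsilon^*)=\varphi(\tilde v_0x+\tilde u_1q),\qquad\rho(F\epsilon)=\langle m_1,u_n\rangle+\langle m_2,v_1\rangle.\]

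We have $Lq=0$ and $\varphi(Lx)=0$. Moreover $\varphi(\tilde v_1q)=1$, while $\tilde u_jq=\tilde u_1\beta_2\cdots\beta_jq=0$ for $j\geq2$, because $\beta_2\cdots\beta_jq$ is in the socle of $\Lambda'$. Hence $\varphi(\tilde m_2q)=\langle m_2,v_1\rangle$.

We may take for $F\epsilon$ the image of a cocycle for $F\epsilon_0$, whose value at $x$ is $v_0+m$ with $m\in\rad[u_1,z]$. The relation for $x^2$ gives $(v_0+m)x\in Ku_n$, so $mx=0$. In the radical of $[u_1,z]$, an element at the vertex of $x$ that is killed by $x$ is in the image of $x$. Hence $m_1=m_0x$ for some $m_0\in E$, and
\[\varphi(\tilde m_1x)=\varphi(\tilde m_0x^2)=\langle m_0,v_0\rangle=\langle m_1,u_n\rangle.\]
Adding up, we get $c'=\varphi(ex^2+ew)=\rho(F\epsilon^*)+\rho(F\epsilon)$.
\end{proof}

Put $M=[u_{n-1},v_0]$ and $M'=[u_n,v_1]$, both of dimension $3$, and
\[\nu=(u_{n-1},\gamma,v_0)+(u_n,\beta,v_1)\in\Ext^1(M,M').\]

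\begin{lem}\label{lem:two}
We have $\lambda(\epsilon_0)+\lambda(\epsilon_2)=\lambda(\nu)$.
\end{lem}

\begin{proof}
Pull $\epsilon_0$ back along $[v_0,v_1]\to[v_0]$, and add the coboundary of $v_1\mapsto u_1$. The result is
\[\epsilon_1=(v_0,x,v_0)+(v_0,\beta,z)+(v_1,\beta_2,u_2).\]
It takes its values in the submodule $[u_2,z]$, so it defines a class in $\Ext^1([v_0,v_1],[u_2,z])$, and $\lambda(\epsilon_1)=\lambda(\epsilon_0)$.

Now map $\epsilon_1$ and $\epsilon_2$ to $\Ext^1([u_0,v_1],[u_2,z])$ and add them. If $b=1$, add also the coboundary of $u_0\mapsto u_{n-1}$. We obtain
\[\nu_0=(v_0,x,v_0)+(u_n,x,u_n)+(v_0,\beta,z)+(u_0,\gamma,u_n).\]
This cocycle vanishes on $v_1$ and takes its values in $[u_n,z]$. So it defines a class in $\Ext^1([u_0,v_0],[u_n,z])$, and $\lambda(\nu_0)=\lambda(\epsilon_1)+\lambda(\epsilon_2)$.

Finally, restrict $\nu_0$ to the submodule $M$, and project its values to $M'$. This does not change the three arrows in the definition of $\rho$. The result is $(v_0,x,v_0)+(u_n,x,u_n)$, which differs from $\nu$ by the coboundary of $u_n\mapsto v_0$.
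\end{proof}

\begin{lem}\label{lem:three}
We have $\lambda(\nu)=0$.
\end{lem}

\begin{proof}
Let $V$ be the string module of the whole quiver $\Gamma'$, and put $N=[u_n,v_0]$. There are projections $V\to M'\to N$ and an inclusion $N\to M$. Define $\rho'$ on $\Ext^1(N,V)$ in the same way as $\rho$, using $\Gamma'$:
\[\rho'(\xi)=\langle\xi_x(v_0),u_n\rangle+\langle\xi_\beta(v_0),v_1\rangle+\langle\xi_\beta(u_n),t\rangle.\]

Let $\xi$ be any cocycle for $\Ext^1(M,V)$, over either algebra. In the middle term we have $u_{n-1}\gamma\beta=0$. This follows from the relation for $\gamma\beta$, since $Vyx=0$ in the local case and $V\eta=0$ in the other. Taking the coefficient of $t$ gives $\langle\xi_\beta(u_n),t\rangle=\langle\xi_\gamma(u_{n-1}),u_n\rangle$. Consequently
\begin{equation}\label{eq:rho}
\rho(\text{image of $\xi$ in }\Ext^1(M,M'))=\rho'(\text{image of $\xi$ in }\Ext^1(N,V)).
\end{equation}

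The class $\nu$ lifts to $\Ext^1(M,V)$. The lift is given by the same formula, plus $(u_{n-1},x,t')$ if $n=3$. Indeed, its middle term is then the direct sum of two modules: the uniserial module of $x\beta$, generated by $v_0$, and a module generated by $u_{n-1}$. The latter is the uniserial module of $\gamma x\beta$ if $n>3$, and is $\Lambda/(xy\Lambda+\soc\Lambda)$ if $n=3$. The restriction of this lift to $N$ is $\chi=(u_n,\beta,v_1)$, and $\rho'(\chi)=0$.

The class $\chi$ is the composite of the class $(u_n,\beta,t)\in\Ext^1(N,Kt)$ with the inclusion $Kt\cong Kv_1\subset V$. By Lemmas \ref{lem:triangles} and \ref{lem:strings}, $F\chi=\chi$ if we identify $FV$ and $FN$ using $\Gamma'$.

The identifications of $FM'$ that come from $\Gamma$ and from $\Gamma'$ differ by an automorphism $v_0\mapsto v_0+\mu u_n+\mu'v_1$. Those of $FN$ then differ by $v_0\mapsto v_0+\mu u_n$, since no non-zero map $M'\to N$ factors through a projective module. The automorphism of $M'$ lifts to $V$ by the same formula, with $t'$ fixed, and the lift sends $v_1$ to $v_1+\mu t$. We use this lift to modify the identification of $FV$. Then $F$ fixes $V\to M'$ and $N\to M$, and
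\[F\chi=(u_n,\beta,v_1+\mu t)+\mu\,(v_0,\beta,v_1+\mu t).\]
So $\rho'(F\chi)=2\mu=0$. By \eqref{eq:rho}, $\lambda(\nu)=\rho'(F\chi)+\rho'(\chi)=0$.
\end{proof}

Proposition \ref{prop:c} follows from Lemmas \ref{lem:one}, \ref{lem:two} and \ref{lem:three}.

\subsection{Algebras with three simple modules}

The Cartan matrices of $SD(3\K)^{a,b,c}$ and $Q(3\K)^{a,b,c}$ are those of the quadratic form
\[a(x_1+x_2)^2+b(x_1+x_3)^2+c(x_2+x_3)^2,\]
where $a,b,c$ are now positive integers. For $Q(3\A)_1^{2,2}(d)$ we have the same form with $(a,b,c)=(2,2,1)$; see \cite{E,ZZ}.

\begin{lem}\label{lem:cartan}
If $\Lambda$ is one of the algebras $SD(3\K)$, $Q(3\K)$, then $\Lambda'$ is derived equivalent to $\Lambda$.
\end{lem}

\begin{proof}
The algebra $\Lambda'$ has the same type and the same Cartan matrix as $\Lambda$. So it is derived equivalent to an algebra of this type in Holm's list, whose Cartan form is equivalent over $\mathbb Z$ to that of $\Lambda$.

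The minima of the form above on the seven non-zero classes modulo $2$ are $a+b$, $a+c$ and $b+c$, twice each, and $4\min(a,b,c)$. The last value is the only one with odd multiplicity. Hence the form determines $a,b,c$ up to order, and therefore it determines the algebra in the list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sd}]
By Lemma \ref{lem:cartan} and Corollary \ref{cor:odd}, we may assume that $\car(K)=2$ and that $\Lambda$ has at most two simple modules. For $SD(1\A)$, apply Proposition \ref{prop:c} to $x$ and Proposition \ref{prop:d} to $y$. For $SD(2\B)_1$ we have arranged that $k\geq2$ (Lemma \ref{lem:swap}), so Proposition \ref{prop:c} applies. For $SD(2\B)_2$, Proposition \ref{prop:d} gives $c'=c$. If moreover $s=2$, rescaling $x$ and $\beta$ multiplies $b'$ and $c'$ by two characters with exponents $(-k,2-k)$ and $(2-k,-k)$. These are independent, so we can obtain $b'=1$ while keeping $c'=c$. In each case $\Lambda'\cong\Lambda$.
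\end{proof}

\section{Algebras of quaternion type}\label{sec:q}

The next result, together with Proposition \ref{prop:reduce} and Theorems \ref{thm:d} and \ref{thm:sd}, completes the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:q}
Let $\Lambda$ be of quaternion type. If $\Lambda$ is not exceptional, then $\Lambda'$ is derived equivalent to $\Lambda$. If $\Lambda=Q(2\B)_1^{1,s}(a,c)$ is exceptional, then $\Lambda'\cong Q(2\B)_1^{1,s}(a,c')$ for some $c'$.
\end{thm}

\begin{proof}
The algebras $Q(3\K)$ are covered by Lemma \ref{lem:cartan}. The algebra $Q(3\A)_1^{2,2}(d)$ has homogeneous relations of lengths $3$ and $4$, a bipartite quiver, and Loewy length $5$. By Lemma \ref{lem:gr}, each relation holds in $\Lambda'$ up to longer parallel paths. These have length at least $5$, so they vanish, and $\Lambda'\cong\Lambda$.

For one or two simple modules we may assume that $\car(K)=2$, by Corollary \ref{cor:odd}. For $Q(1\A)$, apply Proposition \ref{prop:c} to both loops. For $Q(2\B)_1^{k,s}$ with $k\geq2$, apply it to $x$.

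If $k=1$, Proposition \ref{prop:relations} gives $\Lambda'\cong Q(2\B)_1^{1,s}(a,c')$. Suppose that $s$ is even. In $Q(2\B)_1^{1,s}(a,c)$, put
\[\eta_1=\eta+\tfrac ca\,\eta^2,\qquad\beta_1=\beta+\tfrac ca\,x\beta.\]
Using $\beta\eta^2=\eta^2\gamma=0$ and $\gamma x\beta=\eta^s$, we find
\[\beta_1\eta_1=x\beta_1,\qquad\eta_1\gamma=\gamma x,\qquad\gamma\beta_1=\eta_1^{s-1},\qquad x^2=a\beta_1\gamma.\]
So this algebra is isomorphic to $Q(2\B)_1^{1,s}(a,0)$, whatever the value of $c$, and $\Lambda'\cong\Lambda$.
\end{proof}

\begin{rmk}
The last isomorphism shows that the case $k=1$, $s$ even, has to be left out of \cite[Theorem 1.1]{T}, and of the result of \cite{Z} from which that theorem is deduced.
\end{rmk}

\begin{rmk}
For the exceptional algebras the path $w$ has length $2$, and the intervals used in Lemma \ref{lem:two} are no longer available. We have not proved that a stable equivalence preserves the scalar $c$ in this case. This is the only point that is missing for Theorem \ref{thm:main}(1) to hold for all algebras of dihedral, semi-dihedral and quaternion type.
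\end{rmk}

\begin{thebibliography}{99}

\bibitem{AZ} M. Antipov and A. Zvonareva, \emph{On stably biserial algebras and the Auslander--Reiten conjecture for special biserial algebras}, J. Math. Sci. 240 (2019).

\bibitem{BR} B. Briggs and L. Rubio y Degrassi, \emph{Stable invariance of the restricted Lie algebra structure of Hochschild cohomology}, arXiv:2006.13871.

\bibitem{CLLX} P. Chen, N. Li, Y. Liu and B. Xing, \emph{Brauer graph algebras are closed under stable equivalence of Morita type}, arXiv:2608.14253.

\bibitem{E} K. Erdmann, \emph{Blocks of tame representation type and related algebras}, Lecture Notes in Math. 1428, Springer, 1990.

\bibitem{ES} K. Erdmann and A. Skowro\'nski, \emph{Hybrid algebras}, arXiv:2103.05963.

\bibitem{F} R. Fushimi, \emph{Cluster Morita theorem for negative cluster categories}, arXiv:2609.10396.

\bibitem{H} T. Holm, \emph{Derived equivalence classification of algebras of dihedral, semidihedral, and quaternion type}, J. Algebra 211 (1999).

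\bibitem{KV} B. Keller and D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987).

\bibitem{KL} S. Koenig and Y. Liu, \emph{Simple-minded systems in stable module categories}, arXiv:1009.1427.

\bibitem{Kr} H. Krause, \emph{Stable equivalence preserves representation type}, Comment. Math. Helv. 72 (1997).

\bibitem{L} Y. Liu, \emph{Summands of stable equivalences of Morita type}, Comm. Algebra 36 (2008).

\bibitem{Ri} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989).

\bibitem{Ri2} J. Rickard, \emph{Some recent advances in modular representation theory}, in: Algebras and modules I, CMS Conf. Proc. 23 (1998).

\bibitem{RR} J. Rickard and R. Rouquier, \emph{Stable categories and reconstruction}, arXiv:1008.1976.

\bibitem{T} R. Taillefer, \emph{First Hochschild cohomology group and stable equivalence classification of Morita type of some tame symmetric algebras}, arXiv:1706.10044.

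\bibitem{ZZ} G. Zhou and A. Zimmermann, \emph{Classifying tame blocks and related algebras up to stable equivalences of Morita type}, arXiv:1005.0222.

\bibitem{Z} A. Zimmermann, \emph{K\"ulshammer ideals of algebras of quaternion type}, arXiv:1605.07757.

\end{thebibliography}

\end{document}
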